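\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\VMO}{\mathrm{VMO}}
\newcommand{\cN}{\mathcal N}
\newcommand{\bZ}{\mathbb Z}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Nonlinear Fourier series and VMO]{Nonlinear Fourier series and VMO: counterexamples and sharp moduli of continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the theorems of Baxter and of Golinskii and Ibragimov have no analogue in $\VMO$, either for orthogonal polynomials on the circle or for the root subgroup factorization of loops in $SU(2)$. Both implications fail, the direct one even when every term of the multilinear expansion converges uniformly. We then find all the moduli of continuity $\omega$ that restore them. With $L=\log(1/\delta)$, the exact condition for the direct transform is $\omega(\delta)=o(L^{-1/2})$ for loops and $\omega(\delta)=o(L^{-1}\log L)$ for orthogonal polynomials. For the inverse transform it is $\omega(\delta)=o(L^{-2/3})$ in both cases. We also describe the coefficients of $\VMO$ loops by a nonlinear Garsia condition.
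\end{abstract}
\maketitle

\section{Introduction}

Basor and Pickrell \cite{BP} studied the root subgroup factorization of loops of vanishing mean oscillation, and left open the description of the coefficients of such loops. The same problem arises for Verblunsky coefficients, and we treat the two cases together. For $\sigma=\pm1$ and $c\in\mathbb C$, with $|c|<1$ if $\sigma=1$, put
$$J(c):=\begin{pmatrix}0&\sigma\bar c\\ c&0\end{pmatrix},\qquad T(c):=\frac{\Id+J(c)}{\sqrt{1-\sigma|c|^2}}.$$
We identify a sequence $F=(F_n)_{n\ge1}\in\ell^2$ with the series $F(z)=\sum F_nz^n$. Its nonlinear Fourier series is the sequence of products
\begin{equation}\label{product}
T(F_Nz^N)\cdots T(F_2z^2)\,T(F_1z),\qquad |z|=1.
\end{equation}
When $\sigma=-1$, they converge in $L^2$ to an $SU(2)$-valued loop $G_F$, whose bottom row $(c,d)$ is in $H^\infty$. This is the loop $k_2$ of \cite{Pi,BP}, with coordinates $\zeta_n=-\bar F_n$, and we set $\cN(F):=G_F$. When $\sigma=1$, we always assume that $|F_n|<1$. Then \eqref{product} is the Szeg\H o recurrence for the probability measure $\mu_F$ with Verblunsky coefficients $\alpha_{n-1}=-F_n$. We set $\cN(F):=\log w$, where $w$ is the density of the absolutely continuous part of $\mu_F$. In this case the statement that $\cN(F)$ belongs to a function space includes the absolute continuity of $\mu_F$.

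For $\sigma=1$, one has $F\in X$ if and only if $\cN(F)\in X$ when $X$ is the Wiener algebra (Baxter) or the Sobolev space $H^{1/2}$ (Golinskii and Ibragimov); see \cite{Si}. The counterparts for $\sigma=-1$ are due to Mnatsakanyan \cite{Mn} and Pickrell \cite{Pi} respectively, and quantitative forms of Baxter's theorem are discussed in \cite{AMO}. The space $H^{1/2}$ corresponds to Hilbert--Schmidt Hankel operators and $\VMO$ to compact ones, so the natural candidate for an answer to the problem above is the condition $F\in\VMO$. Basor and Pickrell did not propose it, and they considered a characterization unlikely. For the related Helson--Szeg\H o class, descriptions through operators built from the coefficients are given in \cite{GKPY,DFK}.

Our first result is that the condition $F\in\VMO$ is neither sufficient nor necessary. Moreover, it does not become sufficient when it is imposed on all the terms
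\begin{equation}\label{multi}
\sum_{n_1<\dots<n_m\le N}J(F_{n_m}z^{n_m})\cdots J(F_{n_1}z^{n_1}),\qquad m\ge1,
\end{equation}
of the multilinear expansion. We say that $F$ is \emph{regular} if $\cN(F)$ is continuous and, when $\sigma=-1$, the function $d$ has no zero in the closed disc.

\begin{theorem}\label{fail}
Let $\sigma=\pm1$.

{\rm(a)} There exists $F$ such that, for each $m$, the sums \eqref{multi} converge uniformly on the circle as $N\to\infty$, while $\cN(F)\notin\VMO$. In particular this $F$ is continuous.

{\rm(b)} There exists a regular $F$ that is not in $\BMO$.
\end{theorem}

Muscalu, Tao and Thiele \cite{MTT} showed that, on the line, individual multilinear terms are unbounded for $L^2$ data. In (a) each term behaves well and it is their sum that does not. The recent counterexample of Denisov \cite{De} concerns a different question, the pointwise convergence of \eqref{product} for $F\in\ell^2$.

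Our second result tells exactly how much continuity excludes these examples. Let $\omega$ be a modulus of continuity, that is, a continuous, nondecreasing, subadditive function that vanishes only at $0$. We write $C^\omega$ for the space of functions whose modulus of continuity is $O(\omega)$.

\begin{theorem}\label{sharp}
Let $L:=\log(1/\delta)$, with $\delta\to0$.

{\rm(i)} For $\sigma=-1$, every $F\in C^\omega$ satisfies $\cN(F)\in\VMO$ if and only if $\omega(\delta)=o(L^{-1/2})$.

{\rm(ii)} For $\sigma=1$, every $F\in C^\omega$ satisfies $\cN(F)\in\VMO$ if and only if $\omega(\delta)=o(L^{-1}\log L)$.

{\rm(iii)} For $\sigma=\pm1$, every regular $F$ with $\cN(F)\in C^\omega$ is in $\VMO$ if and only if $\omega(\delta)=o(L^{-2/3})$.
\end{theorem}

By Hartman's theorem, (iii) determines for which $\omega$ all positive weights in $C^\omega$ have a compact matrix $(\alpha_{j+k})$. We know of no earlier result for these logarithmic classes, which are contained neither in the Wiener algebra nor in $H^{1/2}$.

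A necessary and sufficient condition for loops does exist if one keeps the full nonlinearity. Let $f_n$ be the meromorphic functions in the disc given by the continued fraction
$$f_n=\frac{F_n+zf_{n+1}}{1-\bar F_nzf_{n+1}},$$
understood as the limit of its truncations.

\begin{proposition}\label{garsia}
Let $\sigma=-1$ and $F\in\ell^2$. Then $G_F\in\VMO$ if and only if
$$\lim_{|z|\to1}\,(1-|z|^2)\sum_{n\ge1}\frac{|f_n(z)|^2}{1+|f_n(z)|^2}=0.$$
\end{proposition}

This is an elementary $SU(2)$ counterpart of the entropy formula of Bessonov and Denisov \cite{BD}. To leading order in $F$ it is Garsia's criterion for $F\in\VMO$, and Theorem \ref{fail} shows that it cannot be replaced by this approximation.

Section 2 collects what we need on $\VMO$. Section 3 contains prerequisites on the products \eqref{product} and the proof of Proposition \ref{garsia}. The conditions of Theorem \ref{sharp} are shown to be sufficient in Sections 4 and 5. All the counterexamples are built in Section 6.

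\section{The space $\VMO$ and approximation by polynomials}

The circle carries normalized Lebesgue measure, derivatives are taken in $\theta=\arg z$, and $|\cdot|$ is the operator norm on matrices. We write $A\lesssim B$ for $A\le CB$. The norm $\|F\|_p$ is that of the series and $\|F\|_{\ell^p}$ that of the sequence.

Let $V_j$ be the de la Vall\'ee Poussin operator, whose multiplier is $1$ for $|n|\le2^j$, is $0$ for $|n|\ge2^{j+1}$, and is affine in between. Its kernel is $O(2^j(1+2^j|\theta|)^{-2})$. By Jackson's theorem, $\|f-V_jf\|_\infty$ is $O(\omega(2^{-j}))$ for $f\in C^\omega$, and is at most $C2^{-j}\|f'\|_\infty$.

We use the following standard facts (see \cite{Ga,Tr}). The norms $\|(V_{j+1}-V_{j-2})f\|_\infty$ are bounded if $f\in\BMO$ and tend to $0$ if $f\in\VMO$. A series $\sum p_j$ converges in $\BMO$ if $p_j$ has spectrum in $[2^{j-1},2^{j+4}]$ and $\sum\|p_j\|_\infty^2<\infty$. Finally, Garsia's criterion says that $g\in H^2$ is in $\VMO$ if and only if the Poisson integral of $|g|^2$ at $z$, minus $|g(z)|^2$, tends to $0$ as $|z|\to1$.

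We measure local size by
$$\|f\|_{[j]}:=\sup_I\Big(\frac1{|I|}\int_I|f|^2\Big)^{1/2},$$
where $I$ runs over the arcs of length $2^{-j}$.

\begin{lemma}\label{vmo}
Let $A_j$ be trigonometric polynomials of degree at most $2^{j+1}$ such that $\|f-A_j\|_{[j]}\to0$. Then $f\in\VMO$.
\end{lemma}
\begin{proof}
The difference $A_{j+1}-A_j$ is fixed by $V_{j+2}$. The kernel bound gives $\|A_{j+1}-A_j\|_\infty\lesssim\|A_{j+1}-A_j\|_{[j]}\to0$. By Bernstein's inequality and summation, $\|A_j'\|_\infty=o(2^j)$. So $A_j$ has oscillation $o(1)$ on arcs of length $2^{-j}$, and the lemma follows.
\end{proof}

\begin{lemma}\label{sparse}
Let $j$ run over an infinite set on which $2^j\omega(2^{-j})\to\infty$. On every sufficiently sparse subsequence, a sum $\sum B_j$ of trigonometric polynomials of degree $O(2^j)$ with $\|B_j\|_\infty\lesssim\omega(2^{-j})$ is in $C^\omega$.
\end{lemma}
\begin{proof}
We ask that, from one index to the next, $\omega(2^{-j})$ be at least halved and $2^j\omega(2^{-j})$ at least doubled. The modulus of continuity of the sum at $\delta$ is at most $C\sum\omega(2^{-j})\min(1,2^j\delta)$. This is $O(\omega(\delta))$, because $\omega(t)/t\le2\omega(\delta)/\delta$ for $t\ge\delta$.
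\end{proof}

\section{Prerequisites on nonlinear Fourier series}

We refer to \cite{TT,AMT,Si} for the algebraic facts below. The matrices $T(c)$ lie in $SU(2)$ or $SU(1,1)$. An element of these groups is determined by its bottom row $(c,d)$, through
$$G=\begin{pmatrix}\bar d&\sigma\bar c\\ c&d\end{pmatrix},\qquad G^{-1}=\begin{pmatrix}d&-\sigma\bar c\\ -c&\bar d\end{pmatrix},\qquad |d|^2-\sigma|c|^2=1.$$
For $g\in\ell^1(\bZ)$, let $\Pi(g)$ be the product of the $T(g_n)$, with larger indices on the left. The map $\Pi$ is Lipschitz on the ball $\|g\|_{\ell^1}\le1/2$. For $F\in\ell^1(\bZ)$ and either sign $\sigma$, we put $G_F(z):=\Pi((F_nz^n)_n)$.

If $F$ is supported in $[N_1,N_2]$, then $c$ has spectrum in $[N_1,N_2]$, while $d$ has spectrum in $[0,N_2-N_1]$ and mean $\prod(1-\sigma|F_n|^2)^{-1/2}$. Multiplying the series $F$ by $\lambda z^m$, with $|\lambda|=1$, multiplies $c$ by $\lambda z^m$ and preserves $d$. This amounts to conjugating $G_F(z)$ by a diagonal unitary matrix.

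For $\sigma=-1$ we have $|G-\Id|^2=2-2\operatorname{Re}d$. Integrating, we get
\begin{equation}\label{L2}
\|G_F-\Id\|_2\le\|F\|_2 .
\end{equation}
This proves the convergence of \eqref{product} in $L^2$.

For $\sigma=1$, the product \eqref{product} sends $(1,1)^t$ to $(\overline{\varphi_N^*},\varphi_N^*)^t$, where $\varphi_N^*$ is the reversed orthonormal polynomial of $\mu_F$. It has no zero in the closed disc. Up to a constant, it is the only polynomial of degree at most $N$ that is orthogonal to $z,\dots,z^N$ in $L^2(\mu_F)$. The measure attached to $F1_{n\le N}$ is absolutely continuous, with density $|\varphi_N^*|^{-2}$.

\begin{lemma}\label{tail}
If $\tau:=\|F1_{n>N}\|_2\le1/2$, then $\|\cN(F)-\cN(F1_{n\le N})\|_1\lesssim\tau$.
\end{lemma}
\begin{proof}
For $\sigma=-1$ this follows from \eqref{L2}. For $\sigma=1$ the difference is $y=\log(w|\varphi_N^*|^2)$. We have $\int e^y\le1$, and Szeg\H o's theorem gives $\int y=\sum_{n>N}\log(1-|F_n|^2)$. Hence $\int\min(y^2,|y|)\lesssim\int(e^y-1-y)\lesssim\tau^2$.
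\end{proof}

\begin{proof}[Proof of Proposition \ref{garsia}]
Let $(c_n,d_n)$ be the bottom row of the product over the indices larger than $n$, and let $\gamma_n:=z^{-n}c_n\in zH^2$. Then
$$(\gamma_{n-1}/z,\;d_{n-1})=(1+|F_n|^2)^{-1/2}(\gamma_n+F_nd_n,\;d_n-\bar F_n\gamma_n),$$
and $f_n=\gamma_{n-1}/(zd_{n-1})$. Fix $0<|z|<1$ and put $Q_n:=|\gamma_n|^2+|d_n|^2$. The recurrence gives $Q_n=|\gamma_{n-1}/z|^2+|d_{n-1}|^2$, and \eqref{L2} gives $Q_n\to1$. So all the $Q_n$ are positive, and
$$|c(z)|^2+|d(z)|^2=\prod_{n\ge1}\frac{Q_{n-1}}{Q_n}=\prod_{n\ge1}\Big(1-(1-|z|^2)\frac{|f_n(z)|^2}{1+|f_n(z)|^2}\Big).$$
Since $|c|^2+|d|^2=1$ on the circle, Garsia's criterion shows that $c$ and $d$ are both in $\VMO$ exactly when the left side tends to $1$.
\end{proof}

In the next two sections we localize a function near an arc $I$, of length $2^{-j}$ and center $e^{i\theta_0}$, one scale at a time. We put $\chi_0:=1$. For $1\le k\le j$ we take smooth functions $0\le\chi_k\le1$, equal to $1$ for $|\theta-\theta_0|\le2^{-k}$ and to $0$ for $|\theta-\theta_0|\ge2^{1-k}$, with $|\chi_k'|\lesssim2^k$. Then $\|\chi_k\|_2\lesssim2^{-k/2}$ and, for $k<j$,
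\begin{equation}\label{gap}
\chi_k=\chi_{k+1}=1\quad\text{within distance $2^{-k-2}$ of $I$}.
\end{equation}
The number $\varepsilon$ will always be smaller than a suitable absolute constant.

\section{Estimates for the direct transform}

We remove each frequency band by a change of gauge, as Tao does for wave maps \cite{Ta}. What remains is absolutely summable. It is estimated at each scale by the Schwarz inequality, like the diagonal term of the paraproduct decomposition in \cite[Section 4]{BGK}, which goes back to Dobyinsky.

Let $M(g)\ge1$ be the supremum of $|\Pi(g1_\Lambda)|$ over all intervals $\Lambda\subset\bZ$. It equals $1$ when $\sigma=-1$.

\begin{lemma}\label{gauge}
Let $g,x\in\ell^1(\bZ)$ be bounded by $1/8$. Put $h_n:=x_n-x_{n-1}$, $S:=\|x\|_2(\|g\|_2+\|h\|_2)$ and $M:=M(g)$. If $MS$ is small enough, then
$$|\Pi(g+h)-\Pi(g)|\lesssim M^2S,\qquad M(g+h)\le(1+C\|x\|_{\ell^\infty}+CMS)M.$$
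\end{lemma}
\begin{proof}
Consider the smooth function of three complex variables
$$\Phi(x,x',g):=T(x)^{-1}T(g+x-x')T(x')-T(g).$$
Its differential vanishes at the origin, so that
$$|\Phi(x,x',g)-\Phi(x,x,g)|\lesssim|x-x'|(|x|+|x'|+|g|).$$
Also $|\Phi(x,x,g)|\lesssim|x||g|$, since $\Phi(x,x,g)$ vanishes for $x=0$ and for $g=0$. By the Schwarz inequality, $\Phi_n:=\Phi(x_n,x_{n-1},g_n)$ satisfies $\sum|\Phi_n|\lesssim S$.

The product of the matrices $T(g_n)+\Phi_n$ over $\Lambda=(a,b]$ is
$$T(x_b)^{-1}\,\Pi((g+h)1_\Lambda)\,T(x_a).$$
Let $M'<\infty$ be the supremum of the norms of these products. Replacing the factors one at a time, we see that each product is within $CMM'S$ of $\Pi(g1_\Lambda)$. Thus $M'\le M+CMM'S$, whence $M'\le(1+2CMS)M$. This gives the second estimate. For the first one, let $a\to-\infty$ and $b\to\infty$.
\end{proof}

\begin{proposition}\label{direct}
Let $B$ be a trigonometric polynomial with $\|B\|_\infty\le\varepsilon$, and let $j\ge1$. For $\sigma=-1$,
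\begin{equation}\label{d1}
\|G_B-\Id\|_{[j]}\lesssim\varepsilon+j\varepsilon^2 .
\end{equation}
For $\sigma=1$ there is a constant $C_0$ such that, if $B$ has degree at most $2^{j+2}$ and $2\varepsilon e^{C_0j\varepsilon}\le1$, then
\begin{equation}\label{d2}
\|G_B-\Id\|_\infty\lesssim\varepsilon+j\varepsilon^2e^{2C_0j\varepsilon}.
\end{equation}
\end{proposition}
\begin{proof}
Fix $I$ and $z\in I$, and let $g^k$ be the sequence of Fourier coefficients of $t\mapsto(\chi_kB)(zt)$. Thus $\Pi(g^k)=G_{\chi_kB}(z)$. For $k<j$ we apply Lemma \ref{gauge} to $g=g^{k+1}$ and $h=g^k-g^{k+1}$. The series of $x$ is $h(t)/(1-t)$. By \eqref{gap} it is smooth and $O(2^k\varepsilon)$, and its support has measure $O(2^{-k})$. Therefore
$$\|x\|_{\ell^\infty}\lesssim\varepsilon,\qquad\|x\|_2\lesssim2^{k/2}\varepsilon,\qquad\|g\|_2+\|h\|_2\lesssim2^{-k/2}\varepsilon,$$
and $S\lesssim\varepsilon^2$.

For $\sigma=-1$ we obtain $|G_B-G_{\chi_jB}|\lesssim j\varepsilon^2$ on $I$. Since $\|G_{\chi_jB}-\Id\|_2\lesssim2^{-j/2}\varepsilon$ by \eqref{L2}, this proves \eqref{d1}.

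For $\sigma=1$, Bernstein's inequality gives
$$\|g^j\|_{\ell^1}\lesssim2^{j/2}\|\chi_jB\|_2+2^{-j/2}\|(\chi_jB)'\|_2\lesssim\varepsilon.$$
So $\Pi(g^j)=\Id+O(\varepsilon)$ and $M(g^j)\le2$. As long as $\varepsilon M(g^{k+1})\le1$, the lemma applies and gives $M(g^k)\le(1+C_0\varepsilon)M(g^{k+1})$. By descending induction $M(g^k)\le2e^{C_0j\varepsilon}$ for all $k$. We get \eqref{d2} by adding the $j$ errors.
\end{proof}

Now let $F\in C^\omega$ and $A_j:=G_{V_jF}$. For $l>j$, the sequences $V_lF$ and $V_jF$ agree up to the index $2^j$, and $V_{j-1}F$ vanishes beyond it. Cancelling the common factors, we find that
\begin{equation}\label{quotient}
A_lA_j^{-1}=G_BG_{B'}^{-1},\quad B:=(V_l-V_{j-1})F,\quad B':=(V_j-V_{j-1})F.
\end{equation}
Both $\|B\|_\infty$ and $\|B'\|_\infty$ are at most $\varepsilon_j:=C_F\,\omega(2^{-j})$.

\begin{proof}[Sufficiency in Theorem \ref{sharp} {\rm(i)}]
By \eqref{d1} and \eqref{quotient}, $\|A_l-A_j\|_{[j]}\lesssim\varepsilon_j+j\varepsilon_j^2$ for large $j$. By \eqref{L2}, $A_l\to G_F$ in $L^2$. Hence $\|G_F-A_j\|_{[j]}\to0$, and Lemma \ref{vmo} applies.
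\end{proof}

\begin{proof}[Sufficiency in Theorem \ref{sharp} {\rm(ii)}]
Here $j\varepsilon_j=o(\log j)$. By \eqref{d2}, $\delta_j:=\|A_{j+1}A_j^{-1}-\Id\|_\infty\le j^{-1+o(1)}$, so that $\sum\delta_j^2<\infty$. Let $(c_j,d_j)$ be the bottom row of $A_{j+1}A_j^{-1}$. It has degree at most $2^{j+3}$. Moreover $c_j=cd'-dc'$, where $(c,d)$ and $(c',d')$ come from sequences supported beyond $2^j$. So $c_j$ has spectrum in $(2^j,2^{j+3}]$.

Write $A_j(1,1)^t=(\bar\psi_j,\psi_j)^t$ and $v_j:=\bar\psi_j/\psi_j$. Then $\psi_{j+1}=(d_j+c_jv_j)\psi_j$. For large $j$, differentiation and Bernstein's inequality give
$$\|v_{j+1}'\|_\infty\le(1+C\delta_j)\|v_j'\|_\infty+C2^j\delta_j .$$
Thus $\tau_j:=2^{-j}\|v_j'\|_\infty$ satisfies $\tau_{j+1}\le\frac23\tau_j+C\delta_j$, and is square summable. Since $|d_j|^2=1+|c_j|^2$, we have
$$\log|\psi_{j+1}|-\log|\psi_j|=\operatorname{Re}(c_jv_j)+O(\delta_j^2)=\operatorname{Re}p_j+O(\delta_j^2+\delta_j\tau_j),$$
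with $p_j:=c_jV_{j-2}v_j$. The errors are continuous and uniformly summable. The polynomial $p_j$ is $O(\delta_j)$ and has spectrum in $[2^{j-1},2^{j+4}]$. So $\log|\psi_j|$ converges in $\BMO$ and in $L^1$ to some $u\in\VMO$.

By the John--Nirenberg inequality, $|\psi_j|^{-2}\to e^{-2u}$ in $L^1$. But $|\psi_j|^{-2}$ is the density of $\mu_{V_jF}$, which has the same moments as $\mu_F$ up to the order $2^j$. Hence $\mu_F$ is absolutely continuous and $\log w=-2u$.
\end{proof}

\section{Estimates for the inverse transform}

We first attach a two-sided sequence $F[r]$ to each small bounded function $r$. This is the classical Riemann--Hilbert construction (see \cite{TT,AMT,GKPY}). We include the proof in order to have the bounds in the form that we need.

\begin{lemma}\label{RH}
Let $\|r\|_\infty\le\varepsilon$. For each $n\in\bZ$ there is a unique pair $c_n\in z^{n+1}H^2$, $d_n\in H^2$ such that $d_n(0)>0$, $|d_n|^2-\sigma|c_n|^2=1$ a.e., and
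\begin{equation}\label{ab}
a_n:=\bar d_n-\sigma\bar rc_n\in H^2,\qquad b_n:=z^n(\bar rd_n-\bar c_n)\in H^2 .
\end{equation}
One has $a_n(0)>0$. The matrices $G_n$ with bottom row $(c_n,d_n)$ tend to $\Id$ in $L^2$ as $n\to+\infty$. There is a sequence $F=F[r]$ such that $G_{n-1}=G_nT(F_nz^n)$, and
\begin{equation}\label{H2}
\|F\|_2+\|c_n\|_2+\|b_n\|_2+\|d_n-1\|_2+\|a_n-1\|_2\lesssim\|r\|_2 .
\end{equation}
\end{lemma}
\begin{proof}
We first normalize by $d(0)=1$, and write $e=\bar d$. With the usual notation for Fourier projections, the conditions on the spectra read
$$c=P_{>n}(re),\qquad e=1+\sigma P_{<0}(\bar rc).$$
By contraction this system has a unique solution in $L^2$, and $\|c\|_2+\|e-1\|_2\lesssim\|P_{>n}r\|_2$. The real function
$$|e|^2-\sigma|c|^2=\bar e(e-\sigma\bar rc)+\sigma c(\bar r\bar e-\bar c)$$
is in $H^1$, so it is a constant $\kappa_n$. The last term has mean zero. Hence $\kappa_n$ is the mean of $e-\sigma\bar rc$, which is $1+O(\|r\|_2\|P_{>n}r\|_2)$. We obtain $(c_n,d_n)$ on dividing $(c,\bar e)$ by $\sqrt{\kappa_n}$.

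Define $F_n$ so that $\kappa_nF_n$ is the coefficient of $z^n$ in $re-c$, and put
$$c':=c+F_nz^n\bar e,\qquad e':=e+\sigma F_nz^n\bar c .$$
Then $re'-c'=(re-c)-F_nz^n(\bar e-\sigma r\bar c)$ has spectrum in $(-\infty,n-1]$. Also $e'-\sigma\bar rc'=(e-\sigma\bar rc)-\sigma F_nz^n(\bar r\bar e-\bar c)$ is in $H^2$. So $(c',e')$ is the solution at level $n-1$. It follows that $\kappa_{n-1}=(1-\sigma|F_n|^2)\kappa_n$ and $G_{n-1}=G_nT(F_nz^n)$. Since $\kappa_n=1+O(\|r\|_2^2)$ for all $n$, we get $\|F\|_2\lesssim\|r\|_2$. The other assertions follow from the bounds on $c$, $e$ and $\kappa_n$.
\end{proof}

The next estimate is the source of the exponent $2/3$.

\begin{proposition}\label{inverse}
If $\|r\|_\infty\le\varepsilon$ and $1\le j\le\varepsilon^{-2}$, then
$$\|F[r]\|_{[j]}\lesssim\varepsilon+j^2\varepsilon^3 .$$
\end{proposition}

Its proof rests on a comparison between two data that agree on an arc. Objects attached to $\tilde r$ carry a tilde.

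\begin{lemma}\label{compare}
Let $k\ge0$. Suppose that $r$ and $\tilde r$ are bounded by $\varepsilon$, have $L^2$ norms $O(2^{-k/2}\varepsilon)$, and coincide on an arc $\Gamma$. Let $(x_n,u_n)$ be the bottom row of $U_n:=G_n^{-1}\tilde G_n$. Then, at almost every point of $\Gamma$ at distance at least $2^{-k-2}$ from its ends,
$$\sup_n|x_n|\lesssim\varepsilon,\qquad\sum_n|x_n|^2\lesssim2^k\varepsilon^2 .$$
\end{lemma}

We postpone the proof of the lemma until the proposition has been deduced from it.

\begin{proof}[Proof of Proposition \ref{inverse}]
Fix $I$, and put $F^k:=F[\chi_kr]$ and
$$S_k(z):=\sup_{a<b}\Big|\sum_{a<n\le b}F^k_nz^n\Big|.$$
By the Carleson--Hunt theorem \cite{Hu}, these sums converge a.e. to $F^k(z)$ as $a\to-\infty$ and $b\to\infty$, and $\|S_k\|_2\lesssim\|F^k\|_2$. By \eqref{H2}, $\|F^k\|_2\lesssim2^{-k/2}\varepsilon$.

Let $k<j$. By \eqref{gap}, Lemma \ref{compare} applies to the pair $\chi_kr$, $\chi_{k+1}r$ at almost every $z\in I$. Write $g_n:=F_n^kz^n$, $\tilde g_n:=F_n^{k+1}z^n$ and $e_n:=|g_n|^2+|\tilde g_n|^2$, so that $\sum e_n\lesssim2^{-k}\varepsilon^2$. The numbers $u_n$ are bounded, since $|u_n|^2=1+\sigma|x_n|^2$. The bottom row of the identity $U_nT(\tilde g_n)=T(g_n)U_{n-1}$ therefore gives
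\begin{align}
u_n-u_{n-1}&=\sigma\big(g_n\bar x_{n-1}-x_n\overline{\tilde g_n}\big)+O(e_n),\label{diag}\\
g_n\bar u_{n-1}&=u_n\tilde g_n+x_n-x_{n-1}+O(e_n).\label{offdiag}
\end{align}
By \eqref{diag} and the Schwarz inequality, $\sum|u_n-u_{n-1}|\lesssim\varepsilon^2$. Along a subsequence $n\to+\infty$, we have $U_n\to\Id$ a.e. So $u_n-1$ has supremum and total variation $O(\varepsilon^2)$. The same holds for $u_n/\bar u_{n-1}-1$ and $1/\bar u_{n-1}-1$.

We divide \eqref{offdiag} by $\bar u_{n-1}$ and sum by parts. This gives
$$\sum_{a<n\le b}g_n=\sum_{a<n\le b}\tilde g_n+x_b-x_a+O\big(\varepsilon^2S_{k+1}+\varepsilon^3+2^{-k}\varepsilon^2\big).$$
We use this identity twice. Taking the supremum, we get $S_k\le(1+C\varepsilon^2)S_{k+1}+C\varepsilon$. As $j\varepsilon^2\le1$, it follows that $S_k\lesssim S_j+j\varepsilon$ for all $k\le j$. Next we let $a\to-\infty$ and $b\to\infty$. The terms $x_a$ and $x_b$ disappear, and we are left with
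$$|F^k(z)-F^{k+1}(z)|\lesssim\varepsilon^2S_j(z)+j\varepsilon^3+2^{-k}\varepsilon^2 .$$
Summing in $k$, we find that $|F[r]|\lesssim S_j+j^2\varepsilon^3+\varepsilon^2$ a.e. on $I$. The quadratic mean of $S_j$ on $I$ is $O(\varepsilon)$, which ends the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{compare}]
Put $\gamma_n:=z^{-n}c_n\in H^2$. We have $x_n=\bar d_n\tilde c_n-c_n\overline{\tilde d_n}$. Since $r=\tilde r$ on $\Gamma$, the definitions \eqref{ab} show that, a.e. on $\Gamma$,
$$z^{-n}x_n=a_n\tilde\gamma_n-\gamma_n\tilde a_n,\qquad\overline{z^{-n}x_n}=b_n\tilde d_n-d_n\tilde b_n .$$
Both right sides are in $H^1$. By Morera's theorem, $z^{-n}x_n$ extends to a function $\Psi_n$ that is holomorphic across $\Gamma$. It is given inside the disc by the first formula, and outside by the reflection of the second.

Let $\zeta$ be in the disc, with $t:=2^{-k}/(1-|\zeta|)\ge1$. Evaluation at $\zeta$ has norm at most $(1-|\zeta|)^{-1/2}$ on $H^2$. So \eqref{H2} gives, at $\zeta$,
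$$|\gamma_n|+|b_n|\lesssim\varepsilon t^{1/2},\qquad|a_n|+|d_n|\lesssim t^{1/2}.$$
With $\rho_n:=(1-\sigma|F_n|^2)^{-1/2}$, the relation $G_{n-1}=G_nT(F_nz^n)$ yields
$$\gamma_{n-1}=\rho_n\zeta(\gamma_n+F_nd_n),\qquad b_n=\rho_n(\zeta b_{n-1}+\bar F_na_{n-1}).$$
Hence $|\gamma_{n-1}|\le|\zeta||\gamma_n|+Ct^{1/2}|F_n|$ and $|b_n|\le|\zeta||b_{n-1}|+Ct^{1/2}|F_n|$. Both sequences are bounded, so we can iterate these inequalities. Young's inequality then gives
$$\|(\gamma_n(\zeta))\|_{\ell^2}+\|(b_n(\zeta))\|_{\ell^2}\lesssim\frac{t^{1/2}\|F\|_2}{1-|\zeta|}\lesssim2^{k/2}\varepsilon t^{3/2}.$$
The same bounds hold for $\tilde r$.

Now let $z$ be a point as in the statement. On the circle $|\zeta-z|=2^{-k-4}$, with $t:=2^{-k}/|1-|\zeta||$, we have proved that
$$\|(\Psi_n(\zeta))\|_{\ell^\infty}\lesssim\varepsilon t,\qquad\|(\Psi_n(\zeta))\|_{\ell^2}\lesssim2^{k/2}\varepsilon t^2 .$$
The mean of $\log t$ on this circle is bounded by an absolute constant. The logarithm of either norm of $(\Psi_n)_{|n|\le N}$ is subharmonic near the closed disc that it bounds. We apply the mean value inequality at $z$ and let $N\to\infty$.
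\end{proof}

\begin{proof}[Sufficiency in Theorem \ref{sharp} {\rm(iii)}]
Let $F$ be regular, with $\cN(F)\in C^\omega$. For $\sigma=-1$, put $R:=c/\bar d$. For $\sigma=1$, put $R:=\psi/\bar\psi$, where $\psi$ is the outer function with $|\psi|^{-2}=w$ and $\psi(0)>0$. Both $\psi$ and $1/\psi$ are bounded.

We first find $r_j$ such that $R-r_j$ has spectrum in $(-\infty,2^j]$ and $\|r_j\|_\infty=o(j^{-2/3})$. For $\sigma=-1$ we have $R\in C^\omega$, and Jackson's theorem is enough. For $\sigma=1$, write $\log w=p+q$, where $p$ is a real trigonometric polynomial of degree at most $2^{j/2}$ and $\|q\|_\infty\lesssim\omega(2^{-j/2})$. Denoting the conjugate function by $\mathcal H$, we have
$$Re^q=e^{-i\mathcal Hp}\,e^{q-i\mathcal Hq}.$$
The second factor is bounded and has spectrum in $(-\infty,0]$. The first has derivative $O(j2^{j/2})$, so it is within $O(j2^{-j/2})$ of a polynomial of degree $2^j$. This gives $r_j$ with $\|r_j\|_\infty\lesssim\omega(2^{-j/2})+j2^{-j/2}$, as required.

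Next we claim that, for $j$ large,
\begin{equation}\label{same}
F_n=F[r_j]_n\qquad\text{for all }n>2^j .
\end{equation}
For $n\ge2^j$, the conditions \eqref{ab} and the value $a_n(0)$ do not change when $r_j$ is replaced by $R$.

Suppose that $\sigma=-1$. Let $(c_n,d_n)$ and $(c',d')$ be the bottom rows of the products attached to $F$ over the indices $>n$ and $\le n$ respectively. Then
$$\bar d_n-\sigma\bar Rc_n=d'/d,\qquad z^n(\bar Rd_n-\bar c_n)=z^n\overline{c'}/d,$$
and these functions are in $H^2$. The uniqueness in Lemma \ref{RH} gives \eqref{same}.

Suppose that $\sigma=1$. Take $(c_n,d_n)$ from Lemma \ref{RH} applied to $r_j$, and put $\phi_n:=\bar d_n\psi-c_n\bar\psi$. With $R$ in \eqref{ab}, we have $\phi_n=\psi a_n$ and $z^n\bar\phi_n=\psi b_n$. So $\phi_n$ is a polynomial of degree at most $n$, and $\phi_n(0)>0$. The function $w\phi_n=\bar d_n/\bar\psi-c_n/\psi$ has no spectrum in $[1,n]$. Hence $\phi_n$ is a positive multiple of $\varphi_n^*$. The relation between $G_{n-1}$ and $G_n$ shows that $\phi_n$ is also a positive multiple of $\phi_{n-1}+F[r_j]_nz^n\bar\phi_{n-1}$. Comparing with the Szeg\H o recurrence, we obtain \eqref{same}.

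By \eqref{same}, $F-V_jF$ is the image of $F[r_j]$ by the operator $2^{-j}\sum_{2^j\le l<2^{j+1}}P_{>l}$. This operator is a contraction of $L^2$, and away from the diagonal its kernel is $O(2^{-j}\theta^{-2})$. Splitting a function into its parts on $3I$ and off $3I$, we see that it is bounded for $\|\cdot\|_{[j]}$, uniformly in $j$. Proposition \ref{inverse} now gives $\|F-V_jF\|_{[j]}\to0$, and Lemma \ref{vmo} applies.
\end{proof}

\section{Counterexamples}

We combine two known devices. One is Fej\'er's use of opposite coefficients on the two sides of a central frequency. The other is the production of iterated brackets by small closed paths, familiar in control theory and in the theory of rough paths \cite{Su,Ly}. We run each path at its own dyadic speed, so that the Fourier series of different paths hardly overlap.

Put $E(a):=\exp J(a)$, $X:=J(1)$, $Y:=J(i)$ and $Z:=\operatorname{diag}(i,-i)$. These three matrices anticommute, $X^2=\sigma\Id$ and $XY=\sigma Z$. For real $\eta$, define the words
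$$W_1(\eta):=E(i\eta),\qquad W_{s+1}(\eta):=E(\eta)W_s(\eta)E(-\eta)W_s(\eta)^{-1}.$$
By induction, $W_s(\eta)=\Id+\eta^s(\operatorname{ad}X)^{s-1}Y+O_s(\eta^{s+1})$. Here $[X,Y]=2\sigma Z$ and $(\operatorname{ad}X)^2Y=4\sigma Y$. In particular,
\begin{equation}\label{rotation}
W_2(\eta)^k=\exp(2\sigma k\eta^2Z)+O(k\eta^3)\qquad\text{for }k\eta^2\le1 .
\end{equation}

A \emph{pulse} of small amplitude $a$ and length $2^k$ is a run of $2^k$ equal coefficients $t$ with $T(t)=E(2^{-k}a)$. Thus $2^kt=a+O(4^{-k}|a|^3)$. Fix an integer $p$. The $k$-th \emph{layer} consists of $p$ pulses of length $2^k$ filling $[p2^k,p2^{k+1})$, and $p$ others filling the opposite interval. Amplitudes that are not specified are zero.

Let $P$ be the sequence formed by the layers $1,\dots,\nu$. We write $\Pi_k$ for the value at $z=1$ of the product over its first $k$ layers, and $s_k$ for the sum of their amplitudes, with $\Pi_0=\Id$ and $s_0=0$. One passes from $\Pi_{k-1}$ to $\Pi_k$ by multiplying on the left by the $E(a)$ of the positive side, and on the right by those of the negative side. For $|\theta|\le\pi$, let $k(\theta)$ be the largest $k\in[1,\nu]$ with $2^k|\theta|\le1$, or $0$ if there is none.

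\begin{lemma}\label{layers}
Suppose that all amplitudes are $O(\eta)$, with $\eta$ small in terms of $p$, and that $|\Pi_k|\le3$ for all $k$. Then $\|P\|_2\lesssim\eta$ and
$$P(e^{i\theta})=s_{k(\theta)}+O(\eta),\qquad G_P(e^{i\theta})=\Pi_{k(\theta)}+O(\eta),$$
with constants independent of $\nu$.
\end{lemma}
\begin{proof}
Let $q$ be a pulse of the $k$-th layer, and $z=e^{i\theta}$. Then $\|q\|_2\lesssim2^{-k/2}\eta$, and
\begin{align}
|q(z)-q(1)|+|G_q(z)-G_q(1)|&\lesssim\eta\,2^k|\theta|,\label{slow}\\
|q(z)|+|G_q(z)-\Id|&\lesssim\eta\,(2^k|\theta|)^{-1}.\label{fast}
\end{align}
Indeed, \eqref{slow} follows from the Lipschitz property of $\Pi$. For \eqref{fast}, we have $G_q-\Id=\sum J(tz^n)Q_{n-1}+O(2^{-k}\eta^2)$, where the partial products $Q_n$ are bounded and have total variation $O(\eta)$. The partial sums of $tz^n$ are $O(\eta/(2^k|\theta|))$, and we sum by parts.

We use \eqref{slow} for $k\le k(\theta)$ and \eqref{fast} for $k>k(\theta)$. This gives the estimate on $P$ at once. Let $D_k$ be the distance between $\Pi_k$ and the product over the first $k$ layers at $z$. Then $D_k\le e^{C\eta}D_{k-1}+C\eta2^k|\theta|$. Since $e^{C\eta}\le3/2$, we get $D_{k(\theta)}\lesssim\eta$. By \eqref{fast}, the remaining layers multiply this product on each side by $\Id+O(\eta)$.
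\end{proof}

\begin{lemma}\label{glue}
For $j$ in an infinite set, let $P_j$ be supported in $[-2^{j-1},2^{j-1}]$, with $\|P_j\|_2\to0$. Suppose that the bottom row $(c_j,d_j)$ of $G_{P_j}(1)$ satisfies $1/2\le|c_j|\le2$, and that $G_{P_j}=G_{P_j}(1)+o(1)$ uniformly on $I_j:=\{|\theta|\le\pi2^{-j}\}$. Then $F:=\sum z^{2^j}P_j$, summed over a sufficiently sparse subsequence, satisfies $\cN(F)\notin\VMO$.
\end{lemma}
\begin{proof}
We choose the indices inductively. We ask that the product $A$ over the blocks preceding the block $j$ satisfy $A(z)A(1)^{-1}=\Id+o(1)$ on $I_j$. We also ask that the blocks following it have total $\ell^2$ norm $o(2^{-j})$. By Lemma \ref{tail}, these later blocks change $\cN(F)$ by $o(1)$ in mean on $I_j$.

For $\sigma=-1$, the lower left entry of $G_FA(1)^{-1}$ is then $c_jz^{2^j}+o(1)$ in mean on $I_j$. Its mean oscillation is at least $1/2-o(1)$, and $A(1)$ is unitary.

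For $\sigma=1$, we find in the same way that $\log w$ equals a constant plus $-2\log|1+\lambda_jz^{2^j}|+o(1)$ in mean on $I_j$, where $|\lambda_j|=|c_j/d_j|\in[1/\sqrt5,2/\sqrt5]$. Integration against $z^{-2^j}$ shows that its mean oscillation is at least $|\lambda_j|-o(1)$.
\end{proof}

In the next two proofs, $j$ is large, $K:=\lfloor j/4\rfloor$ and $p=4$. We use at most $2K+1$ layers. So $P$ is supported in $[-2^{j-3},2^{j-3}]$, and $k(\theta)=\nu$ on $I_j$.

\begin{proof}[Necessity in Theorem \ref{sharp} {\rm(i)} and {\rm(ii)}]
For $\sigma=-1$, let $\eta:=K^{-1/2}$. Each of the first $K$ layers carries the word $W_2(\eta)$ on its positive side. Each of the next $K$ layers carries a pulse of amplitude $\pi/(4K)$ on its positive side, and the opposite pulse on its negative side. Then $s_k=0$ for all $k$. By \eqref{rotation},
$$\Pi_{2K}=E(\pi/4)e^{-2Z}E(-\pi/4)+O(\eta)=\cos2\;\Id-\sin2\;XZ+O(\eta).$$
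Its lower left entry has modulus $\sin2+O(\eta)$.

For $\sigma=1$, let $\eta:=K^{-1}\log K$, and define $\kappa>0$ by $\sinh\kappa\,\cosh(2K\eta)=1$. Then $\kappa\le2K^{-2}\le\eta$. The first layer carries one pulse of amplitude $i\kappa$. Each of the next $K$ layers carries a pulse $\eta$ on its positive side and a pulse $-\eta$ on its negative side. Then $|s_k|\le\eta$, and
$$\Pi_{k+1}=E(k\eta)E(i\kappa)E(-k\eta)$$
has lower left entry $i\sinh\kappa\,\cosh(2k\eta)$. Its modulus is at most $1$, and equals $1$ for $k=K$.

In both cases Lemma \ref{layers} shows that $\|P\|_\infty\lesssim\eta$ and that the hypotheses of Lemma \ref{glue} hold. If the condition on $\omega$ fails, then $\eta\lesssim\omega(2^{-j})$ for infinitely many $j$. Along a sparse subsequence of these, Lemmas \ref{sparse} and \ref{glue} give $F\in C^\omega$ with $\cN(F)\notin\VMO$.
\end{proof}

\begin{proof}[Necessity in Theorem \ref{sharp} {\rm(iii)}, and proof of Theorem \ref{fail} {\rm(b)}]
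Let $K^{-2/3}\le\eta\le K^{-1/2}$. The first $K$ layers carry $W_2(\eta)$ as before. The map $(b,\phi)\mapsto E(b)e^{\phi Z}$ is a chart of the group at the identity. So \eqref{rotation} gives
$$\Pi_K=E(b)e^{\phi Z},\qquad|b|+|\phi-2\sigma K\eta^2|\lesssim K\eta^3\le\eta.$$
The next layer carries a pulse $-b$ on its positive side, so that $\Pi_{K+1}=e^{\phi Z}$. Each of the last $K$ layers carries a pulse $-\eta e^{-2i\phi}$ on its positive side and a pulse $\eta$ on its negative side. Since
$$E(-\eta e^{-2i\phi})\,e^{\phi Z}E(\eta)=e^{\phi Z},$$
these layers leave $\Pi_k$ unchanged. On the other hand, each of them adds $\eta(1-e^{-2i\phi})$ to $s_k$, and $|1-e^{-2i\phi}|\gtrsim K\eta^2$. Lemma \ref{layers} gives
$$|P(1)|\gtrsim K^2\eta^3,\qquad G_P(e^{i\theta})=\exp\big(2\sigma\eta^2\min(k(\theta),K)Z\big)+O(\eta).$$

Let $P^\dagger$ be the sequence $(\bar P_n)$. Its matrices $\Pi_k$ are the complex conjugates of those of $P$, so the same formula holds for $G_{P^\dagger}$ with $-Z$ in place of $Z$. Put
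$$B_j:=z^{2^j}P+\lambda z^{3\cdot2^{j-1}}P^\dagger,$$
where $|\lambda|=1$ is chosen so that $|B_j(1)|=2|P(1)|$. The two supports are disjoint intervals of $[2^{j-1},2^{j+1}]$, and the two diagonal rotations cancel. Thus
$$\|B_j\|_2+\|G_{B_j}-\Id\|_\infty\lesssim\eta,\qquad\|B_j\|_\infty\gtrsim K^2\eta^3 .$$

Let $F:=\sum B_j$, over a sparse sequence of large indices. The product of the $G_{B_j}$ converges uniformly to a matrix $G$ with $\|G-\Id\|_\infty\le1/4$. Let $(c,d)$ be its bottom row. For $\sigma=-1$, we have $G=G_F$, and $d$ has no zero in the closed disc. For $\sigma=1$, a subsequence of $\varphi_N^*$ converges uniformly to $c+d$, so $\mu_F$ is absolutely continuous with $w=|c+d|^{-2}$. In both cases $F$ is regular. Moreover $(V_{j+1}-V_{j-2})F=B_j$.

With $\eta=K^{-1/2}$ we have $\|B_j\|_\infty\to\infty$, so that $F\notin\BMO$. This proves Theorem \ref{fail} (b).

With $\eta=K^{-2/3}$ we have $\|B_j\|_\infty\gtrsim1$, so that $F\notin\VMO$. If the condition in (iii) fails, we can choose the indices so that $\eta\lesssim\omega(2^{-j})$. Lemma \ref{sparse}, applied to the differences of consecutive partial products, gives $G\in C^\omega$. Hence $\cN(F)\in C^\omega$.
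\end{proof}

\begin{proof}[Proof of Theorem \ref{fail} {\rm(a)}]
Let $s\ge3$ be odd, and let $p$ be the number of letters of $W_s$. Let $P$ have $\nu=\lfloor2^{1-s}\eta^{-s}\rfloor$ layers, each of which carries $W_s(\eta)$ on its positive side. As $\eta\to0$,
$$G_P(1)=W_s(\eta)^\nu\longrightarrow\exp(\pm Y).$$
The lower left entry of the limit has modulus $\sin1$ or $\sinh1$, and both numbers lie in $(1/2,2)$.

Let $\mathcal A_s$ be the algebra of matrix polynomials in a variable $\lambda$, modulo $\lambda^s$, normed by the sum of the norms of the coefficients. The sums \eqref{multi} with $m<s$ are the coefficients of the ordered product of the elements $\Id+\lambda J(F_nz^n)$ of $\mathcal A_s$.

Consider these products for the sequence $P$. At $z=1$, a pulse of the $k$-th layer gives $\exp(\lambda J(a))+O(2^{-k}\eta)$. Since $W_s(\lambda\eta)=\Id$ in $\mathcal A_s$, the whole layer gives $\Id+O_s(2^{-k}\eta)$. The proofs of \eqref{slow} and \eqref{fast} are valid in $\mathcal A_s$. So at $e^{i\theta}$ the layer gives
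$$\Id+O_s\Big(\eta\min\big(2^{-k}+2^k|\theta|,\,(2^k|\theta|)^{-1}\big)\Big).$$
These errors have sum $O_s(\eta)$, and any part of a layer gives $\Id+O_s(\eta)$. Therefore all partial products are $\Id+O_s(\eta)$, uniformly in $\theta$ and $\nu$.

We fix $\eta$ so small that the partial products are within $2^{-s}$ of $\Id$, and that the lower left entry of $G_P(1)$ has modulus in $[1/2,2]$. In particular $\|P\|_\infty\le2^{-s}$. We then choose $j=j(s)$ so large that $P$ is supported in $[0,2^{j-1}]$ and $|G_P-G_P(1)|\le2^{-s}$ on $I_j$.

Lemma \ref{glue} gives $F$ with $\cN(F)\notin\VMO$, made of translates of these blocks for a sparse set of values of $s$. Translation conjugates the partial products by a diagonal unitary matrix, so it preserves our bounds. Since $\sum2^{-s}<\infty$, the partial products attached to $F$ converge uniformly in each fixed algebra $\mathcal A_{s_0}$. This is the uniform convergence of \eqref{multi} for every $m$.
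\end{proof}

\begin{thebibliography}{GKPY}

\bibitem[AMO]{AMO} M. Alexis, G. Mnatsakanyan and K. Oganesyan, \emph{Quantitative possibilities for Baxter's theorem in nonlinear Fourier analysis}, arXiv:2610.01711.

\bibitem[AMT]{AMT} M. Alexis, G. Mnatsakanyan and C. Thiele, \emph{Quantum signal processing and nonlinear Fourier analysis}, Rev. Mat. Complut. 37 (2024), 655--694.

\bibitem[BP]{BP} E. Basor and D. Pickrell, \emph{Loops in $SU(2)$ and factorization, II}, arXiv:2009.14267.

\bibitem[BD]{BD} R. Bessonov and S. Denisov, \emph{Zero sets, entropy, and pointwise asymptotics of orthogonal polynomials}, J. Funct. Anal. 280 (2021).

\bibitem[BGK]{BGK} A. Bonami, S. Grellier and L. D. Ky, \emph{Paraproducts and products of functions in $BMO(\mathbb R^n)$ and $H^1(\mathbb R^n)$ through wavelets}, J. Math. Pures Appl. 97 (2012), 230--241.

\bibitem[De]{De} S. A. Denisov, \emph{Pointwise behavior of $SU(1,1)$ nonlinear Fourier transform}, arXiv:2605.25108.

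\bibitem[DFK]{DFK} V. K. Dubovoy, B. Fritzsche, B. Kirstein, C. M\"adler and K. M\"uller, \emph{Characteristic function, Schur parameters and pseudocontinuation of Schur functions}, arXiv:2312.17189.

\bibitem[Ga]{Ga} J. B. Garnett, \emph{Bounded Analytic Functions}, Academic Press, 1981.

\bibitem[GKPY]{GKPY} L. Golinskii, A. Kheifets, F. Peherstorfer and P. Yuditskii, \emph{Scattering theory for CMV matrices: uniqueness, Helson--Szeg\H o and strong Szeg\H o theorems}, arXiv:1008.3284.

\bibitem[Hu]{Hu} R. A. Hunt, \emph{On the convergence of Fourier series}, in Orthogonal Expansions and their Continuous Analogues, Southern Illinois Univ. Press, 1968, 235--255.

\bibitem[Ly]{Ly} T. Lyons, \emph{Differential equations driven by rough signals}, Rev. Mat. Iberoamericana 14 (1998), 215--310.

\bibitem[Mn]{Mn} G. Mnatsakanyan, \emph{$\ell^1$ mapping properties, smoothness and decay for $SU(2)$-valued nonlinear Fourier transform}, arXiv:2603.02021.

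\bibitem[MTT]{MTT} C. Muscalu, T. Tao and C. Thiele, \emph{A counterexample to a multilinear endpoint question of Christ and Kiselev}, Math. Res. Lett. 10 (2003), 237--246.

\bibitem[Pi]{Pi} D. Pickrell, \emph{Loops in $SU(2)$ and factorization}, arXiv:0903.4983.

\bibitem[Si]{Si} B. Simon, \emph{Orthogonal Polynomials on the Unit Circle, Part 1}, Amer. Math. Soc., 2005.

\bibitem[Su]{Su} H. J. Sussmann, \emph{Limits of the Wong--Zakai type with a modified drift term}, in Stochastic Analysis, Academic Press, 1991, 475--493.

\bibitem[Ta]{Ta} T. Tao, \emph{Global regularity of wave maps I. Small critical Sobolev norm in high dimension}, Internat. Math. Res. Notices (2001), 299--328.

\bibitem[TT]{TT} T. Tao and C. Thiele, \emph{Nonlinear Fourier analysis}, arXiv:1201.5129.

\bibitem[Tr]{Tr} H. Triebel, \emph{Theory of Function Spaces}, Birkh\"auser, 1983.

\end{thebibliography}
\end{document}
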